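# Linear-time low-density codes for the Wyner–Ziv and Gelfand–Pinsker problems with near-optimal finite-length scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian and Wainwright showed that compound LDGM/LDPC codes of bounded degree attain the binary Wyner–Ziv and Gelfand–Pinsker bounds under maximum-likelihood encoding and decoding. For every finite-alphabet instance of either problem, we construct compound codes of maximum degree three with $O(n)$ edges that are encoded and decoded in $O(n)$ word operations. Their failure probability is at most $2^{-t}$ at a rate within $\sqrt{t/n}\,n^{O(1/\log\log n)}$ of the limit. The constants in $O(n)$ depend only on the alphabet sizes. Even for the binary symmetric channel, this improves the best known complexity at such rates, which was $O(n\log n)$, or $O(n\log\log n)$ with quasi-polynomially small error.

## 1. Introduction

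### 1.1 The problems

All alphabets are finite and logarithms are to base 2.

**Wyner–Ziv (WZ).** The pairs $(S_i,Y_i)$ are i.i.d. The encoder sees $S^n$, and the decoder sees $Y^n$ and the encoder's message. Fix a finite distortion measure $d$ and a level $D>D_0:=\mathbb E\min_{\hat s}d(S,\hat s)$. The code *fails* if the total distortion exceeds $nD$. The optimal rate is
$$R_{\rm WZ}=\min\,[I(U;S)-I(U;Y)],$$
over Markov chains $U-S-Y$ and maps $g$ with $\mathbb E\,d(S,g(U,Y))\le D$.

**Gelfand–Pinsker (GP).** A memoryless channel $P(y|x,s)$ has i.i.d. states $S^n$, known in advance to the encoder. Fix a finite cost $\gamma\ge0$ and a level $\Gamma>\Gamma_0:=\min_x\gamma(x)$. Every transmitted word must cost at most $n\Gamma$. The code *fails* if the uniformly chosen message is decoded incorrectly. The capacity is
$$C_{\rm GP}=\max\,[I(U;Y)-I(U;S)],$$
over laws $P_{U|S}$ and inputs $x=\varphi(U,S)$ with $\mathbb E\,\gamma(\varphi(U,S))\le\Gamma$.

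Both optima are attained with the alphabet of $U$ bounded in terms of the given alphabets [16]. Ordinary lossy compression and channel coding are special cases.

**Compound codes.** Following [1], a compound code consists of binary matrices $G,H_1,H_2$ and a fixed vector $f_0$. Its graph has an edge for each nonzero matrix entry. Outside the failure event, the encoder selects a binary vector $w$ with $H_1w=f_0$. The word $u=Gw$ is read as $n$ symbols of a bounded number of bits.

- For WZ, the encoder sends $H_2w$. The decoder recovers $u$ and outputs symbols $g_i(u_i,Y_i)$.
- For GP, $H_2w$ equals the message, and the channel inputs are $\varphi_i(u_i,S_i)$.

### 1.2 Previous results

**Sparse graphs.** Martinian and Wainwright [1,2] attained the binary symmetric WZ and GP bounds with bounded degrees, using exhaustive search for encoding and decoding. Muramatsu and Miyake [3] treated general alphabets with logarithmic degrees, also by maximum likelihood. Kumar et al. [4] gave numerical evidence for message passing on spatially coupled compound codes.

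For channel coding alone, graphs of linear size attain the capacity of binary-input symmetric channels under maximum likelihood [5]. Kasai [6] recently proved this at fixed degrees under belief propagation, with vanishing bit error. On the erasure channel, bounded decoding work per bit was achieved in [7]. Expander constructions such as [15] decode in linear time at a fixed gap to capacity, but their constants diverge as the gap shrinks.

**Polar codes.** Korada and Urbanke [9] attained the binary WZ and GP bounds in time $O(n\log n)$ using Arıkan's polar codes [8]. To my knowledge, the strongest known combinations of gap, error and complexity are the following.

- Wang and Duursma [12], building on [10,11], obtain gap $n^{-\rho}$ and error $\exp(-n^\pi)$ for all $\pi,\rho>0$ with $\pi+2\rho<1$, in time $O(n\log n)$.
- Wang [14], building on [13], obtains gap $n^{-\rho}$ for all $\rho<1/2$ and error $\exp(-(\log n)^\tau)$ for any fixed $\tau$, in time $O(n\log\log n)$.

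Both results hold for all discrete memoryless channels, and [14] states extensions to WZ. The bounds on graph size in these constructions have the same order as the running times.

### 1.3 The new result

We use a word RAM with $O(\log n)$-bit words. Put $\nu=n^{1/\log\log n}$.

**Theorem 1.** There is an absolute constant $c$ with the following property. Fix a WZ or GP problem. For every sufficiently large $n$ and every $t\ge1$ such that
$$\delta:=\nu^{c}\sqrt{t/n}\le1,$$
there is a deterministic code of length $n$ satisfying all of the following.

**(a)** Its rate is at most $R_{\rm WZ}+\delta$, respectively at least $C_{\rm GP}-\delta$. It fails with probability at most $2^{-t}$.

**(b)** Encoding and decoding take at most $\kappa n$ steps. The description of the code, including all tables, occupies at most $\kappa n$ words.

**(c)** It is a compound code with at most $\kappa n$ edges and all degrees at most 3.

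Here $\kappa$ depends only on the alphabet sizes. Moreover:

**(d)** Given an optimal law of $(U,S,Y)$ to $O(\log n)$ significant bits, a randomized polynomial-time algorithm constructs such a code with probability $1-o(1)$.

Taking $t=n^\pi\log e$ gives the next statement.

**Corollary 2.** If $\pi,\rho>0$ and $\pi+2\rho<1$, then gap $n^{-\rho}$ and failure probability $\exp(-n^\pi)$ are achievable for both problems in linear time, on graphs of linear size.

Already for the binary symmetric channel, $\pi+2\rho>1$ is impossible at any complexity [12,25]. Thus Theorem 1 adds efficient algorithms, general alphabets and near-optimal finite-length behaviour to [1,2]. It also removes the factors $\log n$ and $\log\log n$ from [12,14].

The theorem is asymptotic, and the constants are not practical. The codes are not drawn from the regular ensemble of [1], and the algorithms use successive cancellation rather than belief propagation.

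### 1.4 Method and credit

A pruned polar code [13] needs about $\log\log n$ levels because a reliability exponent must grow from a constant to order $\log n$ by doublings. We start instead with one kernel of size $\Theta(\log n)$ that has a linear-size circuit and is processed by table lookup. Afterwards, only $O(1)$ further levels are needed on average.

Pruning leaves polynomially small errors. We remove them by attaching a sparse syndrome map to each leaf. The map corrects the decoder's errors, and its transpose repairs the encoder's biased coordinates. The rate loss is small because the tree has only about $\sqrt{n/t}$ leaves.

We borrow the following ideas:

- switching between random kernels and Arıkan's kernel [11];
- encoding by posterior sampling [9,23];
- expander decoding [21] and erasure quantization with dual codes [22];
- chaining of blocks [24].

We also use two published constructions. An XOR circuit has gates of fan-in two.

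**Fact A** (Druk–Ishai [17], based on [18]; see also [19]). For every $m$ there is an efficiently samplable random $m\times m$ binary matrix $F$, given by an XOR circuit of size $O(m)$, such that $Fx$ is uniform for every $x\ne0$.

**Fact B** (Spielman [20]). There is $\beta>0$ such that, for every $m$, one can construct in polynomial time a binary linear code of dimension at least $m$ and length $O(m)$. It has an XOR encoding circuit of size $O(m)$ and an $O(m)$-time decoder correcting any fraction $\beta$ of errors.

Constants in Sections 2 and 3, and exponents in $\nu^{O(1)}$, are absolute. Other $O(\cdot)$ constants depend only on alphabet sizes. Constants in $O_P(\cdot)$ may depend on the fixed problem. We always take $n$ sufficiently large.

## 2. Kernels

A *source* $W=(X,O)$ is a random bit with a finite observation. Its *weights* are $p_o=\Pr(X=0,O=o)$ and $q_o=\Pr(X=1,O=o)$. Define
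$$Z=2\sum_o\sqrt{p_oq_o},\qquad T=\sum_o|p_o-q_o|,\qquad H=H(X|O).$$
The standard bounds $2\min(p,1-p)\le h_2(p)\le2\sqrt{p(1-p)}$ on binary entropy give
$$1-T\le H\le Z. \tag{1}$$
Our potential is
$$V(W)=\max\{1,\log(1/\zeta(W))\}^{-2},\qquad \zeta(W)=\min(Z,T),$$
with $V=0$ when $\zeta=0$.

A *kernel* is an invertible $\ell\times\ell$ binary matrix $K$. Take $\ell$ independent copies $(\mathbf X,\mathbf O)$ of $W$. The $j$-th *child* $W_j$ has bit $(K\mathbf X)_j$ and observation $(\mathbf O,(K\mathbf X)_{<j})$. The chain rule gives
$$\sum_jH(W_j)=\ell H(W). \tag{2}$$

**Lemma 3.** For Arıkan's kernel $(x_1,x_2)\mapsto(x_1+x_2,x_2)$, if $\zeta(W)\le2^{-16}$, then $V(W_1)+V(W_2)\le\sqrt2\,V(W)$.

*Proof.* Input weights $(p,q)$ and $(p',q')$ produce the weights $(pp'+qq',\,pq'+qp')$ for $W_1$. For $W_2$ they produce $(pp',qq')$ and $(qp',pq')$. Hence $T(W_1)=T^2$ and $Z(W_2)=Z^2$. Also,
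$$\sqrt{(pp'+qq')(pq'+qp')}\le(p+q)\sqrt{p'q'}+(p'+q')\sqrt{pq},$$
$$2|pp'-qq'|\le|p-q|(p'+q')+(p+q)|p'-q'|.$$
These give $Z(W_1)\le2Z$ and $T(W_2)\le2T$.

So one child has parameter at most $\zeta^2$, and the other at most $2\zeta$. Their potentials sum to at most $(\frac14+(\frac{16}{15})^2)V(W)\le\sqrt2\,V(W)$. ∎

**Lemma 4.** For even $\ell$ there is an efficiently samplable random kernel $K$ such that $K$ and $K^{-1}$ have XOR circuits of size $O(\ell)$, and, for all $x\ne0$ and all $y$,
$$\Pr(Kx=y)\le2^{1-\ell},\qquad\Pr(K^{\mathsf T}x=y)\le2^{1-\ell}. \tag{3}$$

*Proof.* Split the input into halves $(x',x'')$. With independent matrices from Fact A, apply four Feistel rounds:
$$x''\gets x''+F_1x',\quad x'\gets x'+F_2x'',\quad x''\gets x''+F_3x',\quad x'\gets x'+F_4x''.$$
Each round is its own inverse, which gives the circuit bounds.

Put $L=2^{\ell/2}$ and suppose that initially $x'\ne0$. After two rounds, each pair with nonzero second half has probability $L^{-2}$, and the pair $(x',0)$ has probability $L^{-1}$. Thus each value of the first half has probability at most $2/L$.

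Round three fixes pairs with zero first half, and otherwise makes the second half uniform. Every pair then has probability at most $2L^{-2}$. The fourth round is an independent bijection and preserves this bound. If initially $x'=0$, the first round does nothing, and the same argument applies to rounds two through four.

A random matrix $F$ has the uniformity property of Fact A exactly when $y^{\mathsf T}Fx$ is unbiased for all nonzero $x,y$. So $F^{\mathsf T}$ has it too, as noted in [19]. Therefore $K^{\mathsf T}$ also consists of four alternating rounds of this kind. ∎

**Lemma 5.** For this random kernel and every source $W$,
$$\mathbb E\sum_jV(W_j)=O(\ell^{1/2}),\qquad \mathbb E\sum_jV(W_j)^{1/8}=O(\ell^{3/4}).$$

*Proof.* Fix $j$, and put $d=|j-\ell H|$ and $\theta=(j+\ell H)/2$. The variable $\iota=-\log\Pr(\mathbf X|\mathbf O)$ has mean $\ell H$. It is a sum of $\ell$ independent nonnegative terms, each satisfying $\mathbb E\,2^{\iota_i/2}\le\sqrt2$. Since $d\le\ell$, Bernstein's inequality gives
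$$\varepsilon:=\Pr(|\iota-\ell H|\ge d/2)\le2\cdot2^{-c_1d^2/\ell}$$
for an absolute $c_1>0$.

*Case $j\ge\ell H$.* Given $\mathbf O$, list the at most $2^\theta$ vectors of posterior probability at least $2^{-\theta}$. Guess a listed vector that agrees with $(K\mathbf X)_{<j}$. By (3), a given wrong vector agrees with probability at most $2^{2-j}$. The expected error probability is therefore at most $\varepsilon+4\cdot2^{-d/2}$.

By Cauchy–Schwarz, $Z$ is at most twice the square root of the optimal bit error probability. Hence
$$\mathbb E Z(W_j)\le2(\varepsilon+4\cdot2^{-d/2})^{1/2}.$$

*Case $j<\ell H$.* Given $\mathbf O$, let $p$ be the posterior with all entries larger than $2^{-\theta}$ replaced by zero. The deleted mass contributes at most $\varepsilon$ to $T(W_j)$.

Let $q$ be the image of the measure $p$ under $x\mapsto(Kx)_{\le j}$, and let $\bar q$ be its average value. Write $\hat p(a)=\sum_xp(x)(-1)^{a\cdot x}$. By Cauchy–Schwarz and Parseval, the contribution of $p$ is at most
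$$\sum_u|q(u)-\bar q|\le\Big(\sum_{0\ne a\in\mathbb F_2^j}\hat p\big(K^{\mathsf T}(a,0)\big)^2\Big)^{1/2}.$$
By (3) and Parseval, the inner sum has expectation at most $2^{j+1}\sum_xp(x)^2\le2^{j+1-\theta}$. Thus
$$\mathbb E T(W_j)\le\varepsilon+\sqrt2\cdot2^{-d/4}.$$

In both cases $\mathbb E\,\zeta(W_j)=O(2^{-2c_2d^2/\ell})$ for an absolute $c_2>0$. By Markov's inequality, $\zeta(W_j)\le2^{-c_2d^2/\ell}$ except with probability $O(2^{-c_2d^2/\ell})$. Consequently
$$\mathbb EV(W_j)=O\big((1+d^2/\ell)^{-2}\big).$$
Summing over $j$ proves the first bound. For the second, Jensen's inequality gives $\mathbb E[V(W_j)^{1/8}]=O((1+d^2/\ell)^{-1/4})$, which sums to $O(\ell^{3/4})$. ∎

For two sources $W^S,W^Y$, put $V_j=V(W_j^S)+V(W_j^Y)$. Call a kernel from Lemma 4 *good* for this pair if
$$\sum_jV_j\le C_0\ell^{1/2},\qquad\sum_jV_j^{1/8}\le C_0\ell^{3/4}. \tag{4}$$
By Lemma 5 and Markov's inequality, we can fix an absolute $C_0\ge1$ such that (4) holds with probability at least $1/2$, even with $V_j$ replaced by $4V_j+2\ell^{-2}$. This slack is used only for part (d).

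## 3. Sparse syndrome maps

**Lemma 6.** For positive integers $M,t\le n$ there is a linear map $A:\mathbb F_2^M\to\mathbb F_2^r$, with $r=O(t\log^{10}n)$, such that:

1. $A$ and $A^{\mathsf T}$ have XOR circuits of size $O(M)$.
2. Every $e$ of weight at most $t$ can be recovered from $Ae$ in time $O(M)$.
3. Given a set $E$ of at most $t$ coordinates and $y\in\mathbb F_2^E$, one can deterministically find $z$ with $(A^{\mathsf T}z)_E=y$ in time $O(M)$.

*Proof.* Put $\varrho=M/t$. If $\varrho\le(130\log n)^6$, use the identity. Otherwise we build one compression stage and recurse.

*The graph.* Let $R=\lceil64\,t\varrho^{1/3}\log n\rceil$. Take twelve groups of $R$ checks, and join each of the $M$ bits to an independent uniform check in each group.

If $s$ bits have at most $9s$ neighbours, at least $3s$ of their edges hit a previously hit check. The probability that this happens for some set of $1\le s\le2t$ bits is at most
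$$\sum_{s=1}^{2t}(\mathrm eM/s)^s\,2^{12s}(s/R)^{3s}\le(\log n)^{-3}. \tag{5}$$
Fix a graph for which it does not happen. Split the checks into pieces of degree at most $\lceil M/R\rceil$. This preserves expansion and leaves $M'\le24R$ checks. Every set of $1\le s\le2t$ bits has more than $6s$ unique neighbours, meaning checks adjacent to exactly one of its bits. Let $A_1$ be the check matrix.

*Property 2 for $A_1$.* Start from the zero estimate, and repeatedly flip a bit with more than six unsatisfied checks. The number of unsatisfied checks is initially at most $12t$ and decreases with each flip. The residual error never reaches weight $2t$, since that would leave more than $12t$ checks unsatisfied. While it is nonzero, its unique neighbours supply a bit to flip. So the procedure recovers $e$. With counters and a queue, it takes time $O(M+t\lceil M/R\rceil)=O(M)$.

*Property 3 for $A_1$.* Repeatedly remove from $E$ a bit that has a unique neighbour with respect to the remaining set, and record that check. Start with $z=0$ and process the recorded pairs in reverse order. Set each check's value so that its bit receives the required value. This never disturbs a bit already processed. Counters and a queue again give time $O(M)$.

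*Recursion.* The vector $A_1e$ has weight at most $12t$. Likewise, $(A_1^{\mathsf T}z)_E$ depends on at most $12t$ coordinates of $z$. So properties 2 and 3 hold for $A=A'A_1$, where $A'$ is built in the same way for $(M',12t)$. We have
$$M'/(12t)\le130\varrho^{1/3}\log n\le\varrho^{1/2},\qquad M'\le M/2.$$
The sizes and times therefore sum to $O(M)$, and there are at most $\log\log n$ stages. The final length is at most $12^{\log\log n}t(130\log n)^6=O(t\log^{10}n)$. ∎

## 4. A polarization tree of bounded average depth

Fix a law of $(U,S,Y)$ with $U$ binary. Let $\sigma$ bound the alphabet sizes of $S$ and $Y$. Let $b$ be the largest power of two not exceeding $\log n/(2\log(2\sigma))$.

We define a possibly infinite tree. Each node $v$ carries two sources $W_v^S,W_v^Y$, and the root carries $(U,S)$ and $(U,Y)$. An internal node applies one kernel, of size $\ell(v)$, to both sources to produce its children. Let $B(v)$ be the product of the kernel sizes of the strict ancestors of $v$. Put
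$$V(v)=V(W_v^S)+V(W_v^Y),\qquad\zeta(v)=\max\{\zeta(W_v^S),\zeta(W_v^Y)\}.$$
To allow for numerical estimation, let $\tilde\zeta(v)$ be any number in $[\zeta(v),\zeta(v)+n^{-6}]$.

The root uses a good kernel of size $b$. Every other node follows the first applicable rule:

1. If $\tilde\zeta(v)\le n^{-4}$, it is a leaf.
2. If $\tilde\zeta(v)\le2^{-16}$, it uses Arıkan's kernel.
3. Otherwise it uses a good kernel whose size is the largest power of two not exceeding $\frac1{10}\log B(v)$.

**Lemma 7.** We have
$$\sum_{v\text{ internal}}\frac1{B(v)}=O(1),\qquad\sum_{v\text{ under rule 3}}\frac{4^{\ell(v)}}{B(v)}=O(1). \tag{6}$$
For $1\le t\le n$, at most $\nu^{O(1)}\sqrt{n/t}$ internal nodes satisfy $B(v)\le n/t$.

*Proof.* Put $\Lambda=5\log n$ and $C_1=289C_0$. Every non-root internal node has $\zeta(v)>n^{-5}$, so $V(v)\ge\Lambda^{-2}$. Under rule 3 we have $\zeta(v)>2^{-17}$, so $V(v)\ge1/289$.

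Set $\mu(v)=\sqrt2$ under rule 2, and $\mu(v)=C_1\sqrt{\ell(v)}$ under rule 3 and at the root. Lemma 3 and (4) give, for non-root internal $v$,
$$\sum_{v'\text{ child of }v}V(v')\le\mu(v)V(v). \tag{7}$$
Since $B(v)\ge b$ off the root, the smallest size of a good kernel in the tree tends to infinity with $n$. Hence $\mu(v)\le\ell(v)^{0.6}$ at every internal node.

Let $\omega(v)$ be the product of $\mu$ over the strict ancestors of $v$. Then $\omega(v)\le B(v)^{0.6}$. By (4) at the root and induction using (7),
$$\sum_{v\text{ at depth }i}V(v)/\omega(v)\le1\qquad(i\ge1). \tag{8}$$

*First sum.* Let $v_1,\dots,v_b$ be the root's children. Consider the descendants at distance $i\ge0$ from $v_j$. Over these nodes,
$$\sum1/B(v)\le1/b,\qquad\sum V(v)/B(v)\le2^{-0.4i}V(v_j)/b,$$
the second bound following from (7). So the internal nodes among them contribute at most
$$b^{-1}\min\{1,\Lambda^2V(v_j)2^{-0.4i}\}\le b^{-1}\Lambda^{1/4}V(v_j)^{1/8}2^{-0.05i}.$$
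Sum over $i$ and $j$ using the second bound in (4). The result is $O((\Lambda/b)^{1/4})=O(1)$. The root adds 1.

*Second sum.* A rule 3 node at depth $i$ has $B(v)\ge2^i$, so
$$4^{\ell(v)}/B(v)\le B(v)^{-0.8}\le289\cdot2^{-0.2i}\,V(v)/\omega(v).$$
Now apply (8) and sum over $i$.

*Number of nodes.* Suppose $B(v)\le n/t$. Then $v$ has depth at most $\log n$. At most $1+\sqrt{\log n}$ of its ancestors have $B\le2^{\sqrt{\log n}}$. Every other ancestor under rule 3 has kernel size at least $\sqrt{\log n}/20$.

So $O(\log n/\log\log n)$ ancestors use good kernels, and $\omega(v)\le\nu^{O(1)}\sqrt{n/t}$. By (8), each depth contains at most $\Lambda^2\nu^{O(1)}\sqrt{n/t}$ such internal nodes. Summing over depths finishes the proof. ∎

Call a leaf *free* if $T(W_v^S)\le n^{-4}$, and *predictable* if $Z(W_v^Y)\le n^{-4}$. A leaf with both properties is a *payload leaf*. Rule 1 and (1) imply that, at every leaf,
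$$|H(W_v^S)-\mathbf 1_{\rm free}|\le n^{-4},\qquad|H(W_v^Y)-\mathbf 1_{\text{not predictable}}|\le n^{-4}. \tag{9}$$

If $U-S-Y$ is a Markov chain, the observation of $W_v^Y$ is a degraded version of that of $W_v^S$. The triangle inequality gives $T(W_v^Y)\le T(W_v^S)$. By (1), there are then no payload leaves.

## 5. The basic scheme

The following scheme serves both problems. It generates an approximately i.i.d. word that carries a payload, together with a helper string for the decoder.

**Proposition 8.** Let $P$ be a law of $(U,S,Y)$ with $U\in\mathbb F_2^k$, and put $I=H(U|S)-H(U|Y)$. Let $t$ be an integer with $\log n\le t\le n$. There are $\alpha\in[0,k]$ and $\Delta=\nu^{O(1)}\sqrt{nt}$ such that every $m\le n$ admits the following scheme.

The two parties share a uniform random string. A randomized encoder maps $S^m$ and a payload of $a(m)$ bits to a word $U^m$ and a helper string of $h(m)$ bits. The decoder receives $Y^m$ and the helper string.

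1. We have $a(m)\ge\alpha m-\Delta$ and $h(m)\le(\alpha-I)m+\Delta$. If $U-S-Y$ is Markov, then $\alpha=0$.
2. Suppose $S^m$ is i.i.d., the payload is uniform and independent of it, and $Y^m$ is generated memorylessly by $P(y|u,s)$. Then the law of $(U^m,S^m,Y^m)$ is pointwise at most $2P^m$.
3. There is a set $\mathcal B$ with $P^m(\mathcal B)\le8^{-t}$ such that the decoder recovers $U^m$ and the payload whenever $(U^m,S^m,Y^m)\notin\mathcal B$.
4. Time, randomness and description size are $O(m)$ in words, apart from tables of $O(\sqrt n)$ words that do not depend on $m$.

*Proof.* Until Step 7, assume that $k=1$ and $m$ is a power of two.

**Step 1: the transform.** Use the tree of Section 4 and put $M(v)=m/B(v)$. Expand an internal node only if $M(v)>t$. Call an internal node *cut* if it is reached but not expanded. The *terminal* nodes are the reached leaves and the cut nodes.

At an expanded node, $\ell(v)\le\log n<M(v)$. Both $\ell(v)$ and $M(v)$ are powers of two, so $\ell(v)$ divides $M(v)$. By Lemma 7, the number $N$ of terminal nodes satisfies
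$$N\le\nu^{O(1)}\sqrt{n/t}. \tag{10}$$

Attach to each reached node a vector $X_v\in\mathbb F_2^{M(v)}$, starting with $U^m$ at the root. At an expanded node, divide $X_v$ into groups of $\ell(v)$ bits and apply the kernel to each group. The $j$-th outputs form the vector of the $j$-th child. The map from $U^m$ to the terminal vectors is a linear bijection.

Order the terminal nodes depth first. Define observations $O^S_{v,i}$ recursively as in Section 2. Induction down the tree gives two facts:

- Under $P^m$, the pairs $(X_{v,i},O^S_{v,i})$, $i\le M(v)$, are independent copies of $W_v^S$.
- The tuple $(O^S_{v,i})_i$ determines, and is determined by, $S^m$ together with the terminal vectors preceding $v$.

The same holds with $Y$ in place of $S$. Thus, given $S^m$ and the preceding terminal vectors, the law of $X_v$ under $P^m$ is a product $\prod_ip_i$, where $p_i$ is the posterior given $O^S_{v,i}$.

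**Step 2: computing posteriors.** Both parties traverse the tree depth first, each using its own side information. On entering $v$, a party holds the two weights of each coordinate of $X_v$.

For child $j$ and a given group, the weight of a bit value $u$ is a sum of products of incoming weights. The sum runs over those $x\in\mathbb F_2^{\ell(v)}$ for which $(Kx)_{<j}$ equals the values already determined and $(Kx)_j=u$. When all children are finished, the party applies $K^{-1}$ to obtain $X_v$.

This costs $O(1)$ per bit under rule 2 and $O(4^{\ell(v)})$ per bit under rule 3. At the root, the weights are read from a table indexed by a block of $b$ side-information symbols and an output prefix. The table has at most $2(2\sigma)^b\le2\sqrt n$ entries. Forming the indices and applying $K^{-1}$ cost $O(b)$ per group. By (6), the whole traversal takes $O(m)$ operations.

Finite precision suffices because weights are computed by adding and multiplying nonnegative numbers. Use floating point with logarithmic relative error at most $\eta=n^{-5}$ per operation and table entry. If $\epsilon(v)$ bounds the accumulated error at $v$, a child $v'$ satisfies
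$$\epsilon(v')\le\ell(v)\epsilon(v)+(\ell(v)+2^{\ell(v)})\eta\le\ell(v)\epsilon(v)+B(v')\eta$$
whenever $v$ is not the root. Hence $\epsilon(v)\le\eta n\log n$ throughout. Nonzero weights are at least $2^{-O_P(n)}$, so exponents also fit in $O(\log n)$ bits. The computed posteriors $\tilde p_i$ are therefore within a factor $1\pm n^{-3}$ of the true ones.

To *sample* a coordinate, round its smaller computed probability down to a multiple of $2^{-\lceil3\log n\rceil}$ and give the remaining mass to the other value. Each value $x$ is then chosen with probability at most $(1+O(n^{-3}))p_i(x)$.

**Step 3: terminal nodes.** Each leaf $v$ has a map $A$ from Lemma 6 with parameters $(M(v),t)$. Each free leaf has a vector $f_v\in\mathbb F_2^{M(v)}$. This vector is part of the payload if $v$ is predictable, and part of the shared string otherwise.

At a terminal node that is not a free leaf, the encoder samples every coordinate independently. At a free leaf, it forms
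$$E=\{i:|\tilde p_i(0)-\tilde p_i(1)|>n^{-2}\}.$$
If $|E|\le t$, it samples values $x_E$ on $E$ only. By Lemma 6 it finds $z_v$ with $(A^{\mathsf T}z_v)_E=x_E+(f_v)_E$, and sets
$$X_v=f_v+A^{\mathsf T}z_v. \tag{11}$$
If $|E|>t$, which we call an *overflow*, it samples every coordinate and sets $z_v=0$.

The helper string consists of:

- $z_v$ for each free leaf;
- $AX_v$ for each predictable leaf;
- $X_v$ for each cut node, and for each leaf that is neither free nor predictable.

At a predictable leaf, the decoder chooses the value of larger computed weight in each coordinate. It then uses $AX_v$ to correct up to $t$ errors, halting if the time bound of Lemma 6 is exceeded. At any other terminal node it reads $X_v$ or computes it from (11). At payload leaves it also recovers $f_v$ from (11).

The work and description at a terminal node are $O(M(v))$, and these lengths sum to $m$. Together with Step 2, this proves item 4.

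**Step 4: lengths.** Let $\alpha=\sum1/B(v)$, summed over the payload leaves of the full tree. This number is independent of $m$, lies in $[0,1]$, and vanishes in the Markov case.

Cut nodes contain at most $Nt$ bits in total. Every unreached leaf lies below a cut node, so
$$\alpha m-Nt\le a(m)\le\alpha m.$$
Let $m_0$ be the number of bits in reached leaves that are neither free nor predictable. By (2),
$$\sum_{v\text{ terminal}}M(v)\big(H(W_v^S)-H(W_v^Y)\big)=mI.$$
With (9), this gives $mI\le a(m)-m_0+Nt+1$. Therefore
$$h(m)\le m_0+O(Nt\log^{10}n)\le(\alpha-I)m+O(Nt\log^{10}n).$$
By (10), item 1 follows.

**Step 5: the output law.** Condition on everything that occurred before a terminal node $v$. Sampled coordinates are independent and obey the bound in Step 2.

At a free leaf without overflow, $z_v$ depends only on $E$, $x_E$ and $(f_v)_E$. The other coordinates of $f_v$ are still independent and uniform. So $X_v$ equals $x_E$ on $E$ and is independently uniform off $E$. For $i\notin E$ and either $x$, we have $1/2\le(1+O(n^{-2}))p_i(x)$.

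In every case, the conditional law of $X_v$ is pointwise at most $(1+O(n^{-2}))^{M(v)}\prod_ip_i$. Multiplying over terminal nodes bounds the law of $U^m$ given $S^m$ by
$$(1+O(n^{-2}))^m\,P^m(u^m|s^m). \tag{12}$$
This proves item 2.

**Step 6: the bad set.** At a free leaf, call coordinate $i$ *bad* if $|p_i(0)-p_i(1)|>n^{-2}/2$. Every member of $E$ is bad. Under $P^m$, Markov's inequality bounds the probability of being bad by $2n^2T(W_v^S)\le2n^{-2}$.

At a predictable leaf, call $i$ *doubtful* if, given $O^Y_{v,i}$, the true bit has at most four times the posterior probability of the other value. This has probability at most
$$\sum_{x,o}2\sqrt{\Pr(x,o)\Pr(x+1,o)}=2Z(W_v^Y)\le2n^{-4}.$$
If the preceding vectors were decoded correctly, only doubtful coordinates can be guessed incorrectly.

Let $\mathcal B$ consist of the triples of $P^m$-probability zero and those for which some leaf has more than $t$ bad or more than $t$ doubtful coordinates. Coordinates within a leaf are independent under $P^m$, so
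$$P^m(\mathcal B)\le2m(2/n)^{t+1}. \tag{13}$$
Outside $\mathcal B$ there is no overflow, and the decoder is correct by induction over the terminal nodes.

**Step 7: general $k$ and $m$.** Process the bits $U^{(1)},\dots,U^{(k)}$ in order. For bit $j$, use the side informations $(S,U^{(<j)})$ and $(Y,U^{(<j)})$. The corresponding values of $I$ add up by the chain rule, and the Markov property is inherited. Let $\alpha$ be the sum of the $k$ values from Step 4.

Split $m$ into at most $1+\log n$ powers of two, using the same trees for all pieces. The losses in item 1 grow by at most $k(1+\log n)\le\nu$. The factors in (12) multiply to at most $(1+O(n^{-2}))^{kn}\le2$. The bounds (13) sum to at most $4k(2/n)^t\le8^{-t}$. ∎

## 6. Proof of Theorem 1

Replace $t$ by $\lceil\max(t,\log n)\rceil$. This increases $\sqrt t$ by a factor less than $\nu$. Fix an optimal law $P$, label $U$ by $k\ge1$ bits, and apply Proposition 8. Enlarge $\Delta$ if necessary so that $\Delta\ge\sqrt{nt}\log^2n$. For a large enough absolute $c$,
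$$\Delta\log^2n\le\delta n\le n.$$
It therefore suffices to lose $O_P(\Delta\log n)$ bits relative to the limit. We first build randomized codes.

### 6.1 Wyner–Ziv

Here $\alpha=0$ and $-I=R_{\rm WZ}$. Apply Proposition 8 to the first $n-\lceil\Delta\rceil$ symbols and send the helper string. The decoder recovers the symbols $U_i$ and outputs $g(U_i,Y_i)$. For each remaining symbol, send a best reconstruction directly. The message has at most $nR_{\rm WZ}+O(\Delta)$ bits.

Under the ideal product law, the total distortion is a sum of independent bounded variables with mean at most $nD-(D-D_0)\Delta$. By Hoeffding's inequality, it exceeds $nD$ with probability at most $8^{-t}$. Items 2 and 3 bound the actual failure probability by $4\cdot8^{-t}$.

### 6.2 Gelfand–Pinsker

Here $I=C_{\rm GP}$. The claim is trivial if $I=0$, so assume $I>0$. We send each helper string in the payload of a shorter block.

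**The chain.** Put $n'=n-\lceil C_2\Delta\rceil$, where the constant $C_2$ is chosen below. Set
$$\lambda=1-\frac I{2k},\qquad n_j=\lfloor(1-\lambda)\lambda^{j-1}n'\rfloor.$$
Let $J$ be the first index with $n_J<(4\Delta+2k)/I$. Then
$$J=O_P(\log n),\qquad n'-O_P(\Delta)\le\sum_{j\le J}n_j\le n'.$$
For $j<J$, item 1 and $n_{j+1}\ge\lambda n_j-1$ give
$$a(n_{j+1})-h(n_j)\ge In_j-k(n_j-n_{j+1})-2\Delta\ge In_j/2-k-2\Delta\ge0.$$

Use Proposition 8 on blocks of lengths $n_1,\dots,n_J$, transmitting $\varphi(U_i,S_i)$. Block $j+1$ carries the helper string of block $j$. All other payload positions carry message bits. Add an independent shared uniform mask to each payload, so that item 2 applies to every block. The number of message bits is at least
$$\sum_{j\le J}\big(a(n_j)-h(n_j)\big)\ge I\sum_{j\le J}n_j-2J\Delta\ge nI-O_P(\Delta\log n).$$

**The last helper string.** There are maps $\psi_0,\psi_1$ from states to inputs that induce different output distributions. Otherwise, changing such a map at one state would show that $P(y|x,s)$ does not depend on $x$ at any state of positive probability. Then $U-S-Y$ would be Markov, contradicting $I>0$.

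Send a bit $u$ by using $\psi_u$ for $O_P(1)$ channel uses, and decode by thresholding the frequency of a suitable output symbol. This gives independent bit errors of probability at most $2^{-4/\beta}$, with $\beta$ as in Fact B.

The last helper string has $O_P(\Delta)$ bits. Encode it by Fact B with a code of length $N_0=O_P(\Delta)$, where $N_0\ge t$, and send the code bits in this way. Decoding fails with probability at most $2^{N_0}2^{-4N_0}\le8^{-t}$. This final block uses at most $C_3\Delta$ symbols, where $C_3$ does not depend on $C_2$.

The decoder recovers this string first, and then decodes blocks $J,J-1,\dots,1$.

**Cost.** Fill the unused positions, of which there are at least $(C_2-C_3)\Delta$, with an input of cost $\Gamma_0$. By Hoeffding's inequality and item 2, block $j$ costs at most $n_j\Gamma+O_P(\sqrt{nt})$, except with probability $2\cdot8^{-t}$. These excesses sum to at most $\Delta$. Choose $C_2$ so that
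$$(C_2-C_3)(\Gamma-\Gamma_0)\ge1+C_3\max_x\gamma(x).$$
Outside these exceptional events, the total cost is at most $n\Gamma$. If the proposed word costs more, the encoder sends a minimum-cost word instead, and we count a failure. The total failure probability is at most $(4J+1)8^{-t}$.

### 6.3 Parts (a) and (b)

Since $t\ge\log n$, both randomized codes fail with probability at most $2^{-t}/n$. Here we include all the exceptional events above as failures. Draw the shared strings and the encoder's coins once, and store them. By Markov's inequality, with probability at least $1-1/n$ the resulting deterministic code fails with probability at most $2^{-t}$. This proves (a).

The block lengths sum to at most $n$, and the tables are shared between blocks. Item 4 and Fact B give (b). Constants depending on the particular probabilities affect only how large $n$ must be.

### 6.4 Part (c)

Let $w$ consist of all node vectors, helper bits, message bits and final-block bits, together with the intermediate wires of the XOR circuits. Outside the failure event, $w$ satisfies:

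- the kernel equations at expanded nodes;
- equation (11) and the syndrome equations at leaves;
- the equations that copy and mask helper strings and messages;
- for GP, the encoding and repetition equations of the final block.

With the shared strings fixed, these form an affine system $H_1w=f_0$. Each expanded or terminal node contributes $O(M(v))$ nonzero coefficients, by Lemmas 4 and 6. By (6) and Fact B, the total is $O(n)$.

Let $H_2$ select the message bits. Let $G$ select the symbols $U_i$, together with the directly sent reconstructions for WZ or the final-block bits for GP. This is a compound code.

Split long equations using partial sums. Replace each variable that occurs more than three times by a chain of copies joined by equality checks. All degrees become at most 3, and the number of edges grows by only a constant factor.

### 6.5 Part (d)

Only nodes with $B(v)\le n$ are needed, and there are polynomially many of them. For either source at such a node, $Z$ and $T$ are expectations of $[0,1]$-valued functions of the posterior. We can sample the source and compute its posterior in polynomial time, to any inverse-polynomial accuracy, by the recursion in Step 2.

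By Hoeffding's inequality, polynomially many samples give upper estimates of $Z$ and $T$ with additive error at most $n^{-6}$, except with probability $2^{-n}$. These estimates implement rules 1–3. Since $Z+T\ge1$, they also identify the free and predictable leaves.

To find a good kernel, sample one from Lemma 4 and test (4) using estimated potentials $\tilde V_j$. Doubling $\zeta$ multiplies the potential by at most 4, and $\ell\le\log n$. Therefore
$$V_j\le\tilde V_j\le4V_j+2\ell^{-2}.$$
So an accepted kernel is good, and by the choice of $C_0$ each trial succeeds with probability at least $1/2$. Using $n$ trials per node suffices.

Lemma 6 is needed for at most $1+\log n$ different lengths, each with at most $\log\log n$ stages. By (5), all its random graphs are suitable with probability $1-o(1)$. The tables and the code of Fact B are computed in polynomial time. Finally, choose the stored random strings as in Section 6.3. This proves (d) and completes the proof. ∎
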